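# Compromise from first principles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Echenique and Núñez define a compromise between two agents by applying a given probability measure to their lower contour sets. They leave open an axiomatization of the rule and a derivation of the measure. We provide both. An ordinal two-agent solution on a continuum of outcomes is efficient, symmetric, resolute, continuous and independent of settled alternatives if and only if it is the compromise for some probability measure, which is then unique. With three or more agents, a unique measure underlies every anonymous, Paretian and continuous social welfare function that satisfies a weak form of Arrow's independence. Consistency across populations then leaves, for each measure, a one-parameter family of rules running from maximax through Borda to maximin. Only maximin can be implemented between two parties.

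**JEL Codes:** C78, D63, D71.

**Keywords:** Compromise, Ordinal bargaining, Interpersonal comparisons.

## 1. Introduction

### Motivation: *Est modus in rebus.*

At Tarentum in 37 BC, Octavian and Mark Antony quarrelled over ships and legions. Octavia, sister of one and wife of the other, mediated. Suppose that she knows how each man ranks the possible settlements, and nothing about the strength of his feelings. What should she propose?

Echenique and Núñez (2026), henceforth EN, would give her a probability measure $\nu$ on settlements. She should value a settlement $x$, for agent $i$, by the measure of the set $L_i(x)$ of settlements he finds no better. She should then maximize the smaller of the two *canonical utilities* $\nu(L_i(x))$. In regular problems this selects the efficient outcomes with

$$\nu(L_1(x))=\nu(L_2(x)),$$

and EN's multimatum mechanism implements it. The loser of any particular award may well object. Why should a lower contour set be summarized by a number? Why should that number be additive? Why should the same measure serve in every dispute?

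Imagine instead that Octavia has never heard of a measure. She wants her awards to be definite, efficient, impartial and stable under small changes in preferences. She also follows one procedural principle. If $x$ has already won against a group of rivals, then the presence of those rivals neither helps nor hurts $x$ against a different group.

Our first result says that she then acts exactly as EN advise. There is one countably additive probability measure such that, in every dispute, she equalizes the measures of the two lower contour sets. She need not know the measure: it can be read off her awards.

### Our contribution.

EN single out two foundational questions: to axiomatize their rule, and to obtain its measure from first principles. Theorem 1 answers both, with axioms in the style of Nash (1950). The axioms contain no lotteries, no transfers, no social ordering and no comparison of the sizes of sets. Symmetry is the only fairness requirement.

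The phenomenon is not specific to this rule. Let Lepidus, the third triumvir, join the dispute, and ask for a social ranking in the style of Arrow (1963). We weaken Arrow's independence so that the ranking of $x$ and $y$ may use each agent's comparisons of these two with other outcomes. It must still ignore outcomes that everyone puts above both, or that everyone puts below both. Theorem 2 characterizes all anonymous, Paretian and continuous rules of this kind, and shows that each one determines a measure. Three agents are needed for this conclusion.

Theorem 3 adds consistency across populations. The rule must then rank outcomes by an exponential mean of canonical utilities, or by a limit of such means. Thus a common cardinalization follows from ordinal axioms. Finally, Theorem 4 is a converse to EN's implementation theorem: among all these rules, only the compromise can be implemented between two parties.

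Section 2 sets up the model and Section 3 states the characterizations. Section 4 applies them, Section 5 discusses earlier work, and Section 6 concludes. The proofs are in Section 7.

## 2. Model

### 2.1. Outcomes and negligible sets

The set of outcomes $X$ is an uncountable Borel subset of a complete separable metric space. Agendas and all other sets that we manipulate are Borel.

To say that indifference curves are thin, we need a notion of smallness. We fix a family of *negligible* sets. It contains the singletons, does not contain $X$, and is closed under Borel subsets and countable unions. "Almost everywhere" (a.e.) means outside a negligible set. A Borel probability measure is *admissible* if its null sets are exactly the negligible sets. Admissible measures are non-atomic.

The leading example is a convex body in $\mathbb R^d$ with its Lebesgue null sets. There the admissible measures are those with a positive density. In general we do not assume that an admissible measure exists.

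### 2.2. Preferences

An *agenda* is a non-empty set $A\subseteq X$. A *utility* on $A$ is a Borel function $u_i:A\to\mathbb R$ whose level sets are negligible. A *profile* $u$ lists one utility for each agent. Utilities are only notation: **every rule in this paper depends on a profile only through the orderings it represents.**

Write $L_i(x)=\{z\in A:u_i(z)\le u_i(x)\}$. Agent $i$ *substantially prefers* $x$ to $y$ if $L_i(x)\setminus L_i(y)$ is not negligible. For the continuous preferences studied by EN, this is the same as strict preference.

### 2.3. The compromise solution

A *problem* $(A,u)$ is an agenda with a two-agent profile on it. An outcome is *Pareto optimal* if no outcome in $A$ is weakly better for both agents and strictly better for one.

A problem is *connected* if every outcome is weakly dominated by a Pareto optimum and, in some utility representation, the utility vectors of the Pareto optima form a compact connected set. This is an ordinal counterpart of Nash's convexity assumption. It holds for continuous concave utilities on a compact convex agenda.

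**Definition 1.** The *compromise* for an admissible measure $\nu$ is

$$C_\nu(A,u)=\{x\in A:\ x\text{ is Pareto optimal and }\nu(L_1(x))=\nu(L_2(x))\}.$$

Every $x\in C_\nu(A,u)$ maximizes $\min_i\nu(L_i(\cdot))$, since any other outcome is weakly worse than $x$ for some agent. EN call one of their problems *regular* if both agents are locally non-satiated at every maximizer. Their Lemma 1 shows that the maximizers are then Pareto optimal and equalize the two measures. So $C_\nu$ is their solution on all the problems covered by their implementation theorem.

## 3. Main Results

### 3.1. Two agents

A *solution* $F$ assigns to each problem a set $F(A,u)\subseteq A$ of *chosen* outcomes. We allow this set to be empty when the problem is not connected.

**Efficiency.** Chosen outcomes are Pareto optimal. An outcome that both agents find indifferent to a chosen one is chosen.

**Symmetry.** $F(A,(u_1,u_2))=F(A,(u_2,u_1))$.

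**Resoluteness.** Something is chosen in every connected problem. No agent ever substantially prefers one chosen outcome to another.

**Continuity.** Suppose that $x\in F(A,u^k)$ for all $k$, and that $u^k$ converges to a profile $u$ at $x$ and a.e. If $x$ is Pareto optimal at $u$, then $x\in F(A,u)$.

**Independence of settled alternatives.** Let $u$ be a profile on $A\cup B$, where $A\cap B=\{x\}$ and $x\in F(B,u)$. Then $x\in F(A,u)$ if and only if $x\in F(A\cup B,u)$.

One direction of the last axiom is a special case of Nash's independence of irrelevant alternatives. The other is a special case of Sen's (1971) expansion property $\gamma$. Any rule that maximizes an agenda-independent objective, such as the Nash product, satisfies both.

**Theorem 1.** *A solution satisfies these five axioms if and only if it equals $C_\nu$ for some admissible probability measure $\nu$. The measure is unique.*

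The proof regards the outcomes that an agent prefers to $x$ as his objection to $x$. It first shows that the agents' rankings *within* an objection cannot matter. The solution therefore defines a comparison between disjoint sets. Nothing in the axioms says that this comparison is transitive. We obtain transitivity by using the solution itself to cut sets in half.

### 3.2. Three or more agents

Now fix the agenda $X$. A *social welfare function* assigns to each $n$-agent profile $u$ a complete and transitive relation $\succeq_u$ on $X$.

Given $x$ and $y$, call $z$ *uncontested* if all agents rank it strictly above both, or all rank it strictly below both.

**Pareto.** If no agent substantially prefers $y$ to $x$, then $x\succeq_u y$. If every agent substantially prefers $x$ to $y$, then $x\succ_u y$.

**Anonymity.** Permuting the agents does not change $\succeq_u$.

**Continuity.** If $x\succeq_{u^k}y$ for all $k$, and $u^k$ converges to a profile $u$ at $x$, at $y$ and a.e., then $x\succeq_u y$.

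**Independence of uncontested alternatives.** Two profiles give the same social ranking of $x$ and $y$ whenever every $z\in X$ satisfies one of the following:

1. $z$ is uncontested at both profiles;
2. each agent compares $z$ with $x$, and $z$ with $y$, in the same way at both profiles.

The outcome $x$ is never uncontested, so the hypothesis requires each agent to rank $x$ and $y$ in the same way at both profiles. The axiom is therefore weaker than Arrow's.

A *position* is a list $p=(p_1,\dots,p_n)$ of subsets of $X$, each taken modulo negligible sets. The position of $x$ is $L(x)=(L_1(x),\dots,L_n(x))$. Operations such as $p\cup C$ act on every coordinate.

**Definition 2.** Let $\nu$ be admissible. A *$\nu$-index* is a real function $W$ on positions with the following properties.

1. $W$ is symmetric in the agents, and $W(\emptyset,\dots,\emptyset)=0$.
2. If $q_i\subseteq p_i$ for all $i$, then $W(q)\le W(p)$. The inequality is strict if no $p_i\setminus q_i$ is negligible.
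3. $W(p\cup C)=W(p)+\nu(C)$ whenever $C$ is disjoint from every $p_i$.

Property 3 says that when $x$ overtakes a set $C$ in everyone's ranking, its social value rises by $\nu(C)$, whatever else the agents disagree about.

**Theorem 2.** *Let $n\ge3$. A social welfare function satisfies these four axioms if and only if there are an admissible measure $\nu$ and a $\nu$-index $W$ such that, at every profile,*

$$x\succeq_u y\iff W(L(x))\ge W(L(y)).$$

*Both $\nu$ and $W$ are unique.*

**Example 1** (The theorem fails for $n=2$). Let $X=[0,1]$ with Lebesgue measure $\lambda$ and its null sets. Put

$$c(P)=\lambda(P)+\lambda(P\cap[0,\tfrac12])^2,\qquad \Delta(A,B)=c(A\setminus B)-c(B\setminus A).$$

Compare sets by the sign of $\Delta$. With two agents, any three lower contour sets include two that are nested. Since $\Delta$ is antisymmetric and strictly increasing in its first argument, the comparison is transitive on the lower contour sets of each profile. Rank outcomes by the lesser of their two lower contour sets. This rule is Paretian and anonymous. It satisfies the other two axioms because $\Delta$ is continuous and depends only on set differences.

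A $\nu$-index for this rule would have $W(A,X)=W(A,A)=\nu(A)$ and $W(X,B)=\nu(B)$. Disjoint sets would then have equal $\nu$-measure exactly when they have equal $c$. Take $A=[0,\frac14]$ and $B=[\frac12,\frac{13}{16}]$, so that $c(A)=c(B)$, and bisect both intervals. The four halves would have equal $\nu$-measure. But $c$ equals $9/64$ on the halves of $A$ and $10/64$ on those of $B$.

### 3.3. The common cardinalization

Finally, let a social welfare function be defined for every $n\ge1$. The next axiom is a weak form of the consistency condition of Smith (1973) and Young (1975).

**Consistency.** If two separate groups, with profiles $u$ and $v$, have $x\succeq_u y$ and $x\succeq_v y$, then $x\succeq_{(u,v)}y$. The conclusion is strict if both hypotheses are.

For real $\alpha\ne0$, let

$$M_\alpha(t_1,\dots,t_n)=-\frac1\alpha\log\Big(\frac1n\sum_{i=1}^n e^{-\alpha t_i}\Big).$$

Let $M_0$ be the average, $M_\infty$ the minimum and $M_{-\infty}$ the maximum.

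**Theorem 3.** *A social welfare function defined for all $n\ge1$ satisfies Consistency and the four axioms of Section 3.2 if and only if it ranks outcomes by*

$$M_\alpha\big(\nu(L_1(x)),\dots,\nu(L_n(x))\big)$$

*for some admissible $\nu$ and some $\alpha\in[-\infty,\infty]$. The pair $(\nu,\alpha)$ is unique and does not depend on $n$.*

The axioms leave society two choices: a measure, and a degree of inequality aversion in the sense of Kolm (1976). The value $\alpha=0$ gives the Borda count, and $\alpha=\infty$ gives EN's objective.

## 4. Applications

### 4.1. Only the compromise can be implemented

Let $X\subseteq\mathbb R^d$ be compact, convex and full-dimensional, and let the negligible sets be the Lebesgue null sets. A mechanism is an extensive game form with deterministic outcomes, and strategies are pure. It *implements* a social welfare function on a class of problems if, in each of them, the subgame-perfect equilibrium outcomes are exactly the socially best ones.

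**Theorem 4.** *Consider a social welfare function as in Theorem 3, with parameters $(\nu,\alpha)$. Some mechanism implements it on the regular two-agent problems for $\nu$ if and only if $\alpha=\infty$.*

Sufficiency is EN's theorem on the multimatum. Our proof of necessity uses only that socially best outcomes are Nash equilibrium outcomes, so it covers every refinement of pure Nash equilibrium. A society that accepts the axioms, and wants two-party disputes to be negotiable, must use maximin at every population size.

### 4.2. Eliciting the measure

Let $X=[0,1]$ with its Lebesgue null sets, and take a solution as in Theorem 1. Present it with an interval and the opposed utilities $u_1(z)=z$, $u_2(z)=-z$. It selects the $\nu$-median of the interval. Repeating the question on the two subintervals, and so on, reveals all dyadic quantiles of $\nu$. Countably many divisions of a dollar thus determine the arbitrator's award in every other dispute.

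### 4.3. Symmetries of the policy space

Let $T$ be a Borel bijection of $X$ such that $T$ and $T^{-1}$ preserve negligible sets. By uniqueness in Theorem 1, $C_\nu$ commutes with the relabeling $T$ exactly when $\nu$ is $T$-invariant. For facility location on a circle or a sphere, rotation invariance therefore singles out the uniform measure.

On $[0,1]$, by contrast, no non-atomic probability measure is invariant under $z\mapsto z^2$. So the axioms are incompatible with invariance under all relabelings. This is the form that Shapley's (1969) impossibility takes in our model.

## 5. Discussion

### 5.1. Bargaining solutions

The closest work is EN. Their Theorem 1 says when a given pair of utility functions can be written canonically with a common measure. Their Proposition 2 says that, in one problem, any Pareto optimum at which neither agent is satiated is a compromise for some measure. Both concern a single profile. Our Theorem 1 identifies when one measure accounts for the choices in all problems.

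The equal area solution was characterized by Anbarci and Bigelow (1994), and by Li (2023) through a weakening of Nash's independence. Those results are set in the plane of cardinal utilities, where the measure is ordinary area. Here there are no cardinal utilities, and the measure lives on outcomes.

### 5.2. Finitely many alternatives

Ordinal compromise rules on finite sets were characterized by Sprumont (1993), Kıbrıs and Sertel (2007), de Clippel and Eliaz (2012), Conley and Wilkie (2012), and Congar and Merlin (2012). These rules count alternatives. Conley and Wilkie's independence of Pareto irrelevant alternatives is related to our independence of settled alternatives.

The finite ancestor of Theorem 3 is the characterization of geometric scoring rules by Fine and Fine (1974) and by Kondratev, Ianovski and Nesterov (2024). They use independence of unanimous winners and losers. Our independence of uncontested alternatives combines that idea with Hansson's (1973) restriction to contour sets, on which see Fleurbaey and Maniquet (2011). Maskin (2025) and Gendler (2024) obtain the Borda count from a different weakening of Arrow's condition. These characterizations treat alternatives neutrally, which supplies the counting measure. On a continuum there is no such default, and constructing the measure is the main task.

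### 5.3. Subjective probability

Our theorems do for the measure on outcomes what Savage (1954) did for beliefs, and their last step is the representation theorem of Villegas (1964). Comparing two sets by asking whether one contains a subset that balances the other is an idea of Chew and Sagi (2006). They start from a transitive preference over acts, whereas Theorem 1 starts from no ordering.

## 6. Conclusion

Axioms in the style of Nash and axioms in the style of Arrow both lead to a probability measure on outcomes. The first set yields the compromise directly. The second yields it once consistency and two-party implementability are imposed.

The results have three limits. The negligible sets are a primitive. The axioms are imposed on all Borel preferences with negligible indifference sets, a larger domain than EN's continuous preferences, and the proofs use this richness. Lastly, as with Savage's prior, each rule determines its measure, but the axioms do not rank the different measures.

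## 7. Proofs

### 7.1. Preliminary results

Every uncountable Borel subset of $X$ is Borel isomorphic to $[0,1]$ (Kechris, 1995, Theorem 15.6). Fix a Borel injection $h:X\to(0,1)$. It is a utility on every agenda.

**Lemma 1.** *Let $\succsim$ be a complete and transitive relation on the Borel sets such that:*

1. *$A\succsim\emptyset$ for all $A$, strictly if and only if $A$ is not negligible;*
2. *$A\succsim B\iff A\cup C\succsim B\cup C$ whenever $C$ is disjoint from $A\cup B$;*
3. *if $A_k\uparrow A$ and $B\succsim A_k$ for all $k$, then $B\succsim A$.*

*Then a unique probability measure represents $\succsim$, and it is admissible.*

*Proof.* The hypotheses make $\succsim$ a monotonely continuous qualitative probability. Villegas (1964) proves that such a relation on a $\sigma$-algebra is represented by a unique probability measure, which is countably additive, provided it is atomless. Atomless means that every $A\succ\emptyset$ has a subset $B$ with $A\succ B\succ\emptyset$.

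By (1) and (2), it suffices to split each non-negligible $A$ into two non-negligible parts. If this were impossible, repeated bisection would give nested intervals $I_k$ of length $2^{-k}$ with $A\setminus h^{-1}(I_k)$ negligible. Then $A$ would be a countable union of negligible sets and at most one point, which is absurd. Admissibility follows from (1). ∎

**Lemma 2.** *Let $M$ map non-empty finite tuples from $[0,1]$ to $[0,1]$. Suppose that $M$ is symmetric, continuous, non-decreasing and unchanged by replicating a tuple, and that $M(t)=t$. Suppose also that:*

- *(R) $M$ is unchanged when a subtuple is replaced by another with the same length and the same value of $M$;*
- *(T) $M(t_1+c,\dots,t_n+c)=M(t_1,\dots,t_n)+c$ whenever both sides are defined.*

*Then $M=M_\alpha$ for some $\alpha\in[-\infty,\infty]$.*

*Proof.* Suppose first that $M(a,b)=a$ for some $a<b$, and put $d=b-a$. By (T) and monotonicity, $M(s,t)=s$ whenever $0\le t-s\le d$. For $d\le e\le\min\{2d,1\}$, property (R) gives

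$$M(0,0,e)=M(0,d,e)=M(0,d,d)=M(0,0,d)=0.$$

Hence $M(0,e)=M(0,0,e,e)=M(0,0,0,e)=0$. So $d$ can be replaced by $\min\{2d,1\}$. Iterating, $M$ is the minimum on all pairs, and by (R) on all tuples. If instead $M(a,b)=b$ for some $a<b$, the same argument applied to $1-M(1-\cdot)$ shows that $M$ is the maximum.

In the remaining case, $a<M(a,b)<b$ whenever $a<b$. We claim that $M$ is strictly increasing. Suppose that $M(r,s)=M(r,t)$, where $r$ is a tuple of length $m\ge1$. By (R), appending $k$ copies of $s$ to $r$ gives the same value as appending $k$ copies of $t$. For $k=(2^j-1)m$, the first value is $c_j$, where $c_0=M(r)$ and $c_{j+1}=M(c_j,s)$. This sequence is monotone, and its limit $c$ satisfies $M(c,s)=c$. So $c=s$. The second value likewise tends to $t$, and hence $s=t$.

We now use the theorem of Kolmogorov (1930) and Nagumo (1930). Take a symmetric, continuous, strictly increasing mean with $M(t,\dots,t)=t$, unchanged when the entries of a subtuple are replaced by their mean. The theorem says that it has the form $\varphi^{-1}(\frac1n\sum_i\varphi(t_i))$, with $\varphi$ continuous and strictly increasing. On any interval, the mean determines $\varphi$ up to a positive affine transformation (Hardy, Littlewood and Pólya, 1934, Theorem 83).

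By (T), for $c=2^{-j}$ with $j\ge1$, the function $\varphi(\cdot+c)$ is a positive affine transformation of $\varphi$ on $[0,1-c]$. The increments of $\varphi$ along the grid of mesh $c$ therefore form a geometric progression. On that grid, $\varphi$ is an affine transformation of $e^{-\alpha t}$ for some $\alpha\neq0$, or of $t$, in which case we put $\alpha=0$. The identity

$$\frac{\varphi(1)-\varphi(1/2)}{\varphi(1/2)-\varphi(0)}=e^{-\alpha/2}$$

shows that $\alpha$ does not depend on $j$. By continuity, $M=M_\alpha$. ∎

### 7.2. Proof of Theorem 1

**Sufficiency.** Clearly $C_\nu$ is efficient and symmetric. Independence follows from the additivity of $\nu$. For Continuity, the indicator of $L_i(x)$ at $u^k$ converges to its indicator at $u$ a.e., because the indifference set of $x$ at $u$ is negligible. Dominated convergence applies.

In a connected problem, consider the continuous function

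$$(a_1,a_2)\mapsto\nu\{z\in A:u_1(z)\le a_1\}-\nu\{z\in A:u_2(z)\le a_2\}$$

on the Pareto frontier. It is non-negative where $a_1$ is largest and non-positive where $a_2$ is largest. So it has a zero, and $C_\nu(A,u)\ne\emptyset$.

Finally, let $x,y\in C_\nu(A,u)$. By Pareto optimality we may assume $u_1(x)\ge u_1(y)$ and $u_2(y)\ge u_2(x)$. Then

$$\nu(L_1(x))\ge\nu(L_1(y))=\nu(L_2(y))\ge\nu(L_2(x))=\nu(L_1(x)).$$

Equality holds throughout, which proves Resoluteness.

**Necessity.** Let $F$ satisfy the axioms.

*Step 1: Objections.* Fix $x\in X$. An *objection* is a set $P\subseteq X\setminus\{x\}$, possibly empty, with two strictly positive utilities $(g,\ell)$ on it, called its *stakes*. They are the objector's gain and the other agent's loss. Subsets and disjoint unions inherit their stakes.

For disjoint objections $P,Q$, let $[P,Q]$ be the problem on $P\cup Q\cup\{x\}$ with

$$u(x)=(0,0),\qquad u=(g,-\ell)\text{ on }P,\qquad u=(-\ell,g)\text{ on }Q.$$

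Write $P\approx Q$ if $x$ is chosen in $[P,Q]$. This relation is symmetric, and $\emptyset\approx\emptyset$. It is unaffected by strictly increasing transformations of $g$ or $\ell$, on either objection, that keep them positive.

Suppose that $x$ is Pareto optimal in $(A,u)$, and normalize $u(x)=(0,0)$. The sets $U_i=\{u_i>0\}$, with stakes $(u_i,-u_j)$ for $j\ne i$, are disjoint objections. In the agenda $B=A\setminus(U_1\cup U_2)$, the outcome $x$ is best for both agents. That problem is connected, so $x\in F(B,u)$ by Resoluteness and Efficiency. Independence gives

$$x\in F(A,u)\iff U_1\approx U_2.\tag{1}$$

It also gives, for pairwise disjoint objections with $P'\approx Q'$,

$$P\approx Q\iff P\cup P'\approx Q\cup Q'.\tag{2}$$

We record two consequences of (1). First, *negligible changes to objections or their stakes do not affect $\approx$*. To see this, extend both problems to the agenda $X$ by giving unused outcomes the utilities $(-h,-h)$, and apply Continuity to a constant sequence.

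Second, *$x$ may be replaced by any $y\notin P\cup Q\cup\{x\}$*. Indeed, add $y$ to $[P,Q]$ with utilities $(0,0)$. By Efficiency, $x$ is chosen if and only if $y$ is. Now apply (1) at each of them.

*Step 2: $P\approx\emptyset$ if and only if $P$ is negligible.* One direction follows from Step 1. For the other, suppose that $P\approx\emptyset$ and $P$ is not negligible. Rescale $g$ and $\ell$ into $(1,2)$, pick $y\in P$, and reset its stakes to $(3,\frac12)$. Then $x$ is still chosen in $[P,\emptyset]$.

The outcome $y$ is Pareto optimal. Agent 1 prefers nothing to it, and agent 2 prefers only $x$. By Step 1, applied at $y$, it is also chosen. But agent 1 substantially prefers $y$ to $x$, contrary to Resoluteness.

*Step 3: Any two disjoint objections are comparable.* Rescale so that $g<1$, and put $P^t=\{z\in P:g(z)>t\}$. We show that

$$P^t\approx Q\quad\text{or}\quad P\approx Q^t\qquad\text{for some }t\in[0,1].\tag{3}$$

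Define a profile $v$ on $X\setminus\{x\}$ by

$$v=(g,-1-\ell)\text{ on }P,\qquad v=(-1-\ell,g)\text{ on }Q,\qquad v=(-1-h,-1-h)\text{ elsewhere}.$$

Choose pairwise disjoint uncountable sets $Z_k\subseteq X\setminus\{x\}$ and Borel bijections $\tau_k:Z_k\to[-1,1]$. Let $v^k=(\tau_k,-\tau_k)$ on $Z_k$, and $v^k=v$ elsewhere. The problem $(X\setminus\{x\},v^k)$ is connected, with Pareto set $Z_k$. So some $x_k\in Z_k$ is chosen.

Put $t_k=\tau_k(x_k)$, and add $x$ to the agenda with $v^k(x)=(t_k,-t_k)$. By (1), $x_k$ remains chosen. By Efficiency, so is $x$.

Pass to a subsequence with $t_k\to t$, and set $v(x)=(t,-t)$. Since the $Z_k$ are disjoint, $v^k\to v$ everywhere. The outcome $x$ is Pareto optimal at $v$, because every other outcome has a coordinate below $-1$. By Continuity, $x\in F(X,v)$. If $t\ge0$, the objections to $x$ are $P^t$ and $Q$, with stakes that differ from the original ones by constants. So (1) gives $P^t\approx Q$. If $t<0$, it gives $P\approx Q^{-t}$.

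*Step 4: Stakes do not matter.* We first show that

$$P\approx Q\text{ and }P_1\subseteq P\quad\Longrightarrow\quad P_1\approx Q_1\text{ for some }Q_1\subseteq Q.\tag{4}$$

Apply (3) to $P_1$ and $Q$. If $P_1\approx Q^t$, we are done. If $P_1^t\approx Q$, then $P\setminus P_1^t\approx\emptyset$ by (2). This set is negligible by Step 2, so $P_1\approx Q$.

By (2) and (4), when $P\approx Q$, every finite partition $(P_j)$ of $P$ is matched by a partition $(Q_j)$ of $Q$ with $P_j\approx Q_j$.

Now suppose that $P\approx Q$ when $P$ has stakes $r=(g,\ell)$, and let $r'$ be other stakes on $P$. Choose finitely valued Borel maps $f^k:P\to(0,\infty)^2$ converging pointwise to $r'$, and set $r^k=f^k+r/k$. On each cell where $f^k$ is constant, $r^k$ is an increasing transformation of $r$. Each cell therefore still balances its matching part of $Q$. Adding the cells by (2), we get $P\approx Q$ with stakes $r^k$. Since $r^k\to r'$, Continuity gives $P\approx Q$ with stakes $r'$. The same argument applies to $Q$.

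By Step 1, $\approx$ is now a relation between arbitrary disjoint sets, modulo negligible sets, and it does not depend on $x$. It is closed under a.e. limits of indicator functions. For this, use the stakes $(h,h)$, extend the problems to $X$ as in Step 1, and apply Continuity.

*Step 5: Signs and halves.* For disjoint sets, put $s(P,Q)=0$ if $P\approx Q$. Put $s(P,Q)=1$ and $s(Q,P)=-1$ if $P'\approx Q$ for some $P'\subseteq P$ with $P\setminus P'$ not negligible.

By (3), every pair receives a sign. To see that it receives only one, suppose that $P'\approx Q$ and $P\approx Q'$, with $P'\subseteq P$ and $Q'\subseteq Q$. By (4), $P''\approx Q'$ for some $P''\subseteq P'$. By (2), $P\setminus P''\approx\emptyset$. So $P\setminus P'$ is negligible, and symmetrically so is $Q\setminus Q'$.

Property (2) yields an *addition rule*. If the sets $P_1,Q_1,\dots,P_m,Q_m$ are pairwise disjoint and every $s(P_j,Q_j)\ge0$, then $s(\bigcup P_j,\bigcup Q_j)\ge0$. Equality holds exactly when every $s(P_j,Q_j)=0$. The same is true with the inequalities reversed.

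Every set $P$ can be partitioned into *halves* $P_1\approx P_2$. This is trivial if $P$ is negligible. Otherwise take a Borel bijection $\tau:P\to[0,1]$. The problem $(P,(\tau,-\tau))$ is connected, so some $y$ is chosen. By (1), $\{\tau\ge\tau(y)\}\approx\{\tau<\tau(y)\}$.

If $P$ and $Q$ are disjoint, with halves $P_1,P_2$ and $Q_1,Q_2$, then

$$s(P,Q)=s(P_1,Q_2).\tag{5}$$

Indeed, (2) gives $P_1\cup Q_1\approx Q_2\cup P_2$. By the addition rule, $s(P_1,Q_2)$ and $s(Q_1,P_2)$ are both zero or are opposite. So $s(P_1,Q_2)=s(P_2,Q_1)$, and adding these two equal signs gives (5).

*Step 6: The measure.* For arbitrary sets, define

$$A\succsim B\iff s(A\setminus B,B\setminus A)\ge0.$$

This relation is complete and satisfies conditions (1) and (2) of Lemma 1.

To prove transitivity, suppose that $A\succsim B\succsim C\succ A$. Halve each cell of the Venn diagram of $A,B,C$, and let $H$ be the union of the first halves. By (2), every union of cells $E$ has halves $E\cap H$ and $E\setminus H$. By (5), the three signs

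$$s\big((A\setminus B)\cap H,\,(B\setminus A)\setminus H\big),\quad s\big((B\setminus C)\cap H,\,(C\setminus B)\setminus H\big),\quad s\big((C\setminus A)\cap H,\,(A\setminus C)\setminus H\big)$$

are non-negative, and the last is positive. Let $D=(A\cup B\cup C)\setminus(A\cap B\cap C)$. The three first arguments partition $D\cap H$, and the three second arguments partition $D\setminus H$. The addition rule gives $s(D\cap H,D\setminus H)=1$. This is absurd, since these are halves of $D$.

For condition (3) of Lemma 1, let $A_k\uparrow A$ with $B\succsim A_k$. Apply Step 3 with $g=h$. It gives $t_k\in[0,1]$ such that

$$(B\setminus A_k)\cap\{h>t_k\}\approx A_k\setminus B.$$

(If the second alternative of Step 3 occurs, the sign must be zero and $t_k=0$ works.) Along a subsequence $t_k\to t$. Passing to the limit gives $(B\setminus A)\cap\{h>t\}\approx A\setminus B$. Hence $B\succsim A$.

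Lemma 1 provides an admissible $\nu$ such that disjoint sets satisfy $P\approx Q$ exactly when $\nu(P)=\nu(Q)$. By Efficiency and (1), $F=C_\nu$. If also $F=C_{\nu'}$, then $s(P,Q)$ is the sign of $\nu'(P)-\nu'(Q)$. So $\nu'$ represents $\succsim$, and $\nu'=\nu$. ∎

### 7.3. Proof of Theorem 2

**Sufficiency.** This part holds for every $n\ge1$. Pareto and Anonymity are immediate. If positions $p$ and $q$ agree outside a set $D$, then $W(p)$ and $W(q)$ both lie between $W(p\setminus D)$ and $W(p\setminus D)+\nu(D)$. Thus

$$|W(p)-W(q)|\le\sum_i\nu(p_i\,\triangle\,q_i).\tag{6}$$

Continuity follows by dominated convergence.

For Independence, let $K$ be the set of outcomes uncontested at both profiles. At either profile, the sets $L_i(x)\cap K$ and $L_i(y)\cap K$ all coincide. So

$$W(L(x))-W(L(y))=W(L(x)\setminus K)-W(L(y)\setminus K),$$

and the right side is the same at both profiles.

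**Necessity.** Call positions $p,q$ *compatible* if $p_i$ and $q_i$ are nested for every $i$. Only compatible positions can occur in the same profile. The main task is to extend the social ranking to incompatible ones.

*Step 1: Ranking compatible positions.* Fix a profile $u$. For $a,b\in\mathbb R^n$, choose distinct outcomes $x,y$ and reset $u(x)=a$ and $u(y)=b$. Write $a\succeq^u b$ if society then weakly prefers $x$ to $y$.

The choice of $x,y$ does not matter. By Continuity, their ranking is unaffected by changes on a negligible set that avoids them. So a third outcome can be given the utilities of either one, and then replace it, by Pareto and transitivity. Using three outcomes, we see that $\succeq^u$ is complete and transitive. By Continuity, it is closed in $\mathbb R^n\times\mathbb R^n$.

Let $L^u(a)$ be the position $(\{u_i\le a_i\})_i$. We claim that the ranking of $a$ and $b$ depends only on $L^u(a)$ and $L^u(b)$. Let $(u',a',b')$ give the same two positions. For each $i$ at which the two positions have equal coordinates, replace $b_i$ by $a_i$ and $b_i'$ by $a_i'$. By Pareto, this changes neither ranking. Each agent now ranks $x$ and $y$ in the same way at both profiles. The other outcomes that some agent compares differently with $x$ or $y$ form a negligible set. Make them uncontested at both profiles, and apply Independence. The claim follows.

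Any finite family of pairwise compatible positions is realized by one profile. For each $i$, choose nested representatives of the $i$th coordinates, and let $u_i(z)$ be $h(z)$ plus the number of these sets that omit $z$.

We thus have a ranking $\succeq$ of compatible pairs, which is transitive on pairwise compatible families. It is invariant under permuting the agents in both positions. By Pareto, it is monotone under inclusion, and strictly so when all inclusions are strict.

*Step 2: For every set $Y$, the ranking has a unique complete and transitive extension to the positions whose coordinates lie in $Y$.*

An *$i$-proxy* of such a position $p$ is a position $p^i$ in $Y$ that is compatible with $p$, is indifferent to $p$, and has every coordinate other than the $i$th equal to $\emptyset$ or $Y$.

Proxies exist. Write $p=L^u(a)$ with $a\in[0,1]^n$, where each $u_i$ takes values in $(0,1)$ on $Y$ and exceeds $1$ elsewhere. If two vertices of the cube differ by a transposition of agents, then Anonymity and completeness make them indifferent. So all vertices with the same number of ones are indifferent. For some $k$, the point $a$ is ranked between the vertices with $k$ ones and those with $k+1$ ones. Some edge parallel to the $i$th axis joins two such vertices. Since $\succeq^u$ is closed and the edge is connected, it contains a point indifferent to $a$. This point gives $p^i$.

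For $i\ne j$, an $i$-proxy of one position is compatible with a $j$-proxy of any other. We claim that the ranking of $p^i$ against $q^j$ depends neither on the pair $i\ne j$ nor on the proxies chosen.

Take $k\notin\{i,j\}$, which is possible because $n\ge3$. The positions $p,p^i,p^k$ are pairwise compatible, so $p^i\sim p^k$. The positions $p^i,p^k,q^j$ are also pairwise compatible, so any $p^k$ can replace $p^i$ in the comparison. Likewise, any $q^k$ can replace $q^j$. These moves connect all ordered pairs of agents; for example,

$$(1,2)\to(3,2)\to(3,1)\to(2,1).$$

A move followed by its reverse changes the choice of a proxy. The claim follows.

Now rank $p$ against $q$ as $p^1$ ranks against $q^2$. By the claim, this relation is complete. It is transitive because $p^1,q^2,r^3$ are pairwise compatible. If $p$ and $q$ are compatible, their proxies can be taken in one profile realizing both, so the new relation extends the old one. Any complete and transitive extension must agree with it, since $p\sim p^1$ and $q\sim q^2$.

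From now on, $\succeq$ denotes the extension for $Y=X$. By uniqueness, it is invariant under permutations of the agents.

*Step 3: The extension is continuous along each profile.* Let $u$ take values in $(0,1)^n$, and let $q$ be any position. We show that the sets

$$\{a\in[0,1]^n:L^u(a)\succeq q\}\qquad\text{and}\qquad\{a\in[0,1]^n:q\succeq L^u(a)\}$$

are closed. Let $a^k\to a$. As in Step 2, choose $b^k\sim^u a^k$ on edges parallel to the first axis. Along a subsequence $b^k\to b$, and $b\sim^u a$.

There is a profile $u'$ with values in $(0,1)^n$ and $u_1'=u_1$ that realizes the proxy $q^2$. On the edges in question, $L^{u'}=L^u$. Since $\succeq^{u'}$ is closed, a weak comparison between $L^u(b^k)$ and $q^2$ passes to $L^u(b)$. This proves closedness.

*Step 4: The measure and the index.* Fix a set $C$ and put $Y=X\setminus C$. On positions in $Y$, consider the two relations $p\succeq q$ and $p\cup C\succeq q\cup C$. Both are complete and transitive. They agree on compatible pairs by Independence, because we can move $C$ from the top of every ranking to the bottom. Uniqueness in Step 2 gives

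$$p\succeq q\iff p\cup C\succeq q\cup C\qquad\text{for all positions }p,q\text{ in }X\setminus C.\tag{7}$$

Write $\bar A=(A,\dots,A)$, and define $A\succsim B$ if $\bar A\succeq\bar B$. Conditions (1) and (2) of Lemma 1 follow from Pareto and (7). If $A_k\uparrow A$, stack rescaled copies of $h$ on the successive differences and on $X\setminus A$. This gives a utility $w:X\to(0,1)$ with $A_k=\{w\le t_k\}$ and $A=\{w\le t\}$, where $t_k\uparrow t$. Step 3, applied to $(w,\dots,w)$, yields condition (3). So an admissible $\nu$ represents $\succsim$.

Any position $p$ is ranked between $\overline{\bigcap_i p_i}$ and $\overline{\bigcup_i p_i}$. Take a utility with values in $(0,1)$ that has these two sets as sublevel sets. Step 3 and connectedness give a set $E$ with

$$\textstyle\bigcap_i p_i\subseteq E\subseteq\bigcup_i p_i\qquad\text{and}\qquad p\sim\bar E.$$

Define $W(p)=\nu(E)$. This function is well defined and represents $\succeq$. It has properties 1 and 2 of Definition 2. If $C$ is disjoint from every $p_i$, then it is disjoint from $E$, and (7) gives $p\cup C\sim\overline{E\cup C}$. So $W(p\cup C)=W(p)+\nu(C)$.

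Finally, any representing $\nu'$-index $W'$ defines an extension as in Step 2, and therefore represents $\succeq$. Since $W'(\bar A)=\nu'(A)$, Lemma 1 gives $\nu'=\nu$. Then $W'(p)=W'(\bar E)=W(p)$. ∎

### 7.4. Proof of Theorem 3

For each $n$, the function $M_\alpha(\nu(p_1),\dots,\nu(p_n))$ is a $\nu$-index, so the four axioms hold. Consistency follows directly from the formula.

Conversely, assume the axioms. By Consistency, replicating a profile does not change the social ranking. For $n\ge3$, Theorem 2 gives a pair $(\nu_n,W_n)$. The function $p\mapsto W_{kn}(p,\dots,p)$ is a $\nu_{kn}$-index that represents the $n$-agent rule. By uniqueness, it equals $W_n$, and $\nu_{kn}=\nu_n$. In particular, $\nu_n=\nu_{3n}=\nu_3$. Call this measure $\nu$.

For $n\le2$, put $W_n(p)=W_{3n}(p,p,p)$. We obtain a replication-invariant $\nu$-index $W$ that represents the rule at every population size.

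We claim that, for positions $p,q$ of the same length and any position $r$,

$$W(p)=W(q)\quad\Longrightarrow\quad W(p,r)=W(q,r).\tag{8}$$

Suppose first that $p$ and $q$ are compatible. Realize them as the positions of $x$ and $y$. Add a group whose members are indifferent between $x$ and $y$ and give both the position $r$. Consistency yields (8). In general, replicate three times so that proxies are available. In the chain $p,p^1,q^2,q$, consecutive positions are compatible and indifferent, and we apply the first case to each link.

For one agent, $W(A)=\nu(A)$. So (8) and symmetry give

$$W(p)=M(\nu(p_1),\dots,\nu(p_n))$$

for some function $M$. Since $\nu$ is non-atomic, there is an increasing family of sets $E_t$ with $\nu(E_t)=t$ for $t\in[0,1]$. Evaluating $W$ on these sets shows that $M$ satisfies the hypotheses of Lemma 2. Continuity comes from (6), property (T) from Definition 2, and property (R) from (8). Hence $M=M_\alpha$.

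The measure and the index are unique by Theorem 2. So is $\alpha$, because $M_\alpha(0,1)$ is strictly decreasing in $\alpha$. ∎

### 7.5. Proof of Theorem 4

An admissible measure here is non-atomic and has full support. EN's Theorem 2 states that, in every regular problem, the subgame-perfect outcomes of the multimatum are exactly the maximizers of $\min_i\nu(L_i(x))$. This settles the case $\alpha=\infty$.

Let $\alpha<\infty$, and suppose that a mechanism implements the rule. We use opposed preferences, as in the two-agent impossibility theorems of Hurwicz and Schmeidler (1978) and Maskin (1999). Put

$$w(z)=\nu\{z'\in X:z_1'\le z_1\}.$$

This function is continuous, strictly increasing in the first coordinate, and uniformly distributed on $[0,1]$. The profile $(w,-w)$ is regular, with canonical utilities $(w,1-w)$.

Take a Nash equilibrium at this profile whose outcome has $w=t$. Agent 2 cannot gain by deviating, so agent 1's strategy guarantees $w\ge t$ against every opposing strategy. Likewise, agent 2's strategy guarantees $w\le t$.

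If $\alpha\le0$, outcomes with $w=1$ and outcomes with $w=0$ are all socially best. Then agent 1 has a strategy that forces $w=1$, and agent 2 has one that forces $w=0$. Playing them against each other gives a contradiction.

If $0<\alpha<\infty$, outcomes with $w=\frac12$ are socially best, so agent 1 can guarantee $w\ge\frac12$. Choose $\varepsilon\in(0,\frac16)$ with $M_\alpha(\frac12-2\varepsilon,1)>\frac12$. Define a continuous function $\psi$ on $[0,1]$ as follows. It equals $-t$ outside $(\frac12-3\varepsilon,\frac12-\varepsilon)$, takes the value $1$ at the midpoint of that interval, and is linear on each half of it.

Consider the profile $(w,\psi\circ w)$. Outcomes with $w\ge\frac12$ keep the canonical utilities $(w,1-w)$. The maximin outcomes are still those with $w=\frac12$, and preferences near them are unchanged, so this profile is regular.

Agent 1's guarantee implies that every equilibrium outcome has $w\ge\frac12$, and hence social value $M_\alpha(w,1-w)\le\frac12$. But an outcome with $w=\frac12-2\varepsilon$ has social value $M_\alpha(\frac12-2\varepsilon,1)>\frac12$. Socially best outcomes exist by compactness, and none of them is an equilibrium outcome. This contradiction completes the proof. ∎

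## References

Anbarci, N. and J. P. Bigelow (1994): "The area monotonic solution to the cooperative bargaining problem," *Mathematical Social Sciences*, 28.

Arrow, K. J. (1963): *Social Choice and Individual Values*, 2nd ed., Wiley.

Chew, S. H. and J. S. Sagi (2006): "Event exchangeability: Probabilistic sophistication without continuity or monotonicity," *Econometrica*, 74.

Congar, R. and V. Merlin (2012): "A characterization of the maximin rule in the context of voting," *Theory and Decision*, 72.

Conley, J. P. and S. Wilkie (2012): "The ordinal egalitarian bargaining solution for finite choice sets," *Social Choice and Welfare*, 38.

de Clippel, G. and K. Eliaz (2012): "Reason-based choice: A bargaining rationale for the attraction and compromise effects," *Theoretical Economics*, 7.

Echenique, F. and M. Núñez (2026): "Compromise by 'multimatum'," arXiv:2601.21275.

Fine, B. and K. Fine (1974): "Social choice and individual rankings II," *Review of Economic Studies*, 41.

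Fleurbaey, M. and F. Maniquet (2011): *A Theory of Fairness and Social Welfare*, Cambridge University Press.

Gendler, G. (2024): "Good election rules with more than three candidates are Borda," arXiv:2411.19407.

Hansson, B. (1973): "The independence condition in the theory of social choice," *Theory and Decision*, 4.

Hardy, G. H., J. E. Littlewood and G. Pólya (1934): *Inequalities*, Cambridge University Press.

Hurwicz, L. and D. Schmeidler (1978): "Construction of outcome functions guaranteeing existence and Pareto optimality of Nash equilibria," *Econometrica*, 46.

Kechris, A. S. (1995): *Classical Descriptive Set Theory*, Springer.

Kıbrıs, Ö. and M. R. Sertel (2007): "Bargaining over a finite set of alternatives," *Social Choice and Welfare*, 28.

Kolm, S.-C. (1976): "Unequal inequalities I," *Journal of Economic Theory*, 12.

Kolmogorov, A. N. (1930): "Sur la notion de la moyenne," *Atti della Accademia Nazionale dei Lincei*, 12.

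Kondratev, A. Y., E. Ianovski and A. S. Nesterov (2024): "How should we score athletes and candidates: Geometric scoring rules," *Operations Research*, 72; arXiv:1907.05082.

Li, X. (2023): "Bargaining: Nash, consensus, or compromise?" *Games and Economic Behavior*, 142.

Maskin, E. (1999): "Nash equilibrium and welfare optimality," *Review of Economic Studies*, 66.

Maskin, E. (2025): "Borda's rule and Arrow's independence condition," *Journal of Political Economy*, 133.

Nagumo, M. (1930): "Über eine Klasse der Mittelwerte," *Japanese Journal of Mathematics*, 7.

Nash, J. F. (1950): "The bargaining problem," *Econometrica*, 18.

Savage, L. J. (1954): *The Foundations of Statistics*, Wiley.

Sen, A. K. (1971): "Choice functions and revealed preference," *Review of Economic Studies*, 38.

Shapley, L. S. (1969): "Utility comparison and the theory of games," in *La Décision*, Éditions du CNRS.

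Smith, J. H. (1973): "Aggregation of preferences with variable electorate," *Econometrica*, 41.

Sprumont, Y. (1993): "Intermediate preferences and Rawlsian arbitration rules," *Social Choice and Welfare*, 10.

Villegas, C. (1964): "On qualitative probability σ-algebras," *Annals of Mathematical Statistics*, 35.

Young, H. P. (1975): "Social choice scoring functions," *SIAM Journal on Applied Mathematics*, 28.
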